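\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xcolor}
\usepackage[colorlinks=true,linkcolor=blue!55!black,citecolor=blue!55!black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\mydef}[1]{{\color{blue}#1}}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
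\newcommand{\Wedge}{{\textstyle\bigwedge^2}}

\title{Alt's Problem by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a computer-free proof that exactly $1442$ four-bar coupler curves pass through nine generic points of the plane. The proof has three steps. We first write coupler curves as eliminants of symmetric nets of bilinear forms. We then compactify the space of all nets, symmetric or not, by a $\PP^6$-bundle over a single blow-up of a $\PP^3$-bundle over $\PP^3$. The eliminant vanishes only at skew-symmetric nets, so it has no base points where we need it. Finally, we impose symmetry by the Thom--Porteous formula and evaluate the resulting integral as $2568-1126=1442$.
\end{abstract}

\section{Introduction}

A point attached rigidly to the middle link of a planar four-bar mechanism traces a \emph{coupler curve}. These curves depend on nine parameters, and \mydef{Alt's problem} \cite{Alt} asks how many of them pass through nine generic points.

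Wampler, Morgan, and Sommese \cite{WMS} found $1442$ solutions by homotopy continuation in 1992. Hauenstein and Helmer \cite{HH} bounded the count by a projective degree, which they studied with probabilistic computations. The first proof is due to Brysiewicz \cite{Bry}. His upper bound starts from a computed mixed volume of $5538$ and subtracts $4096$ diverging branches, certified by interval arithmetic in $26$ boundary regimes. His lower bound is a separate certification of $8652$ mechanisms. We know of no other proof. Here we prove the same theorem without machine computation.

\begin{theorem}[Alt's Theorem \cite{Bry}]\label{thm:alt}
Exactly $1442$ four-bar coupler curves pass through nine generic points of $\CC^2$.
\end{theorem}

Our starting point is taken from \cite{Bry}: a mechanism gives a net of symmetric bilinear forms, and Cramer's rule turns the net into the equation of the coupler curve. We reprove what we need of this in Section~\ref{sec:nets}. The count is then the degree of the image of a rational map $\Gr(3,6)\dashrightarrow\PP^{15}$, and the obstacle is the base locus of that map.

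We avoid the base locus by dropping the symmetry and imposing it last. Arbitrary nets, up to a change of two auxiliary variables, have a simple smooth compactification $M$ of dimension $12$. The only nets in $M$ with no eliminant are skew-symmetric, and these cannot be made symmetric. Symmetry is a determinantal condition of the expected codimension three. Its two unwanted components are removed by one subtraction. The upper and lower bounds thus come together from one Chern class integral:
\[
1442=\underbrace{2568}_{\text{projective bundle}}-\underbrace{1126}_{\text{blow-up}}.
\]

Two older ideas lie behind the construction. Roberts and Cayley \cite{Roberts,Cayley} showed that a coupler curve has three finite nodes and studied the circle through them. Our compactification is built on this circle and these nodes. The linear system that detects symmetry is the one whose determinant is Strassen's invariant of $3\times3\times3$ tensors \cite{Strassen}, in the form used by Ottaviani \cite{Ottaviani} and Friedland \cite{Friedland}. No theorem from these papers is assumed. We use only basic algebraic geometry and the three textbook formulas stated in Section~\ref{sec:tools}.

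\subsection{AI statement}
This paper was written by an AI language model. No mathematical software was used, and the arithmetic is displayed so that it can be checked by hand.

\subsection{Outline of paper}
Section~\ref{sec:mech} fixes definitions and reduces the problem to a degree. Section~\ref{sec:nets} passes from mechanisms to symmetric nets. Section~\ref{sec:compact} constructs $M$. Section~\ref{sec:symmetry} expresses the degree as an integral, and Section~\ref{sec:details} evaluates it and proves Theorem~\ref{thm:alt}.

\section{Mechanisms, coupler curves, and degrees}\label{sec:mech}

\subsection{Mechanisms in isotropic coordinates}
We use \mydef{isotropic coordinates} $z=\mathsf X+i\mathsf Y$, $w=\mathsf X-i\mathsf Y$ on the complex Cartesian plane, so that squared length is $zw$. A \mydef{mechanism} consists of fixed pivots $O$ and $O'=O+(\ell_0,\tilde\ell_0)$, squared link lengths $r_1,r_2,r_3$, and constants $\tau,\tilde\tau$ giving the shape of the coupler triangle. A \mydef{configuration} is a triple of vectors $(\ell_i,\tilde\ell_i)$ with $\ell_i\tilde\ell_i=r_i$ and sum $(\ell_0,\tilde\ell_0)$. The \mydef{coupler curve} is the Zariski closure of the set of points
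\[
(z,w)=O+(\ell_1+\tau\ell_2,\ \tilde\ell_1+\tilde\tau\tilde\ell_2).
\]
Put $x_i=\ell_i/\ell_0$, $y_i=\tilde\ell_i/\tilde\ell_0$ and $\rho_i=r_i/(\ell_0\tilde\ell_0)$. Let $(z_i,w_i)$, for $i=1,2,3$, be the points $O'$, $O+(\tau\ell_0,\tilde\tau\tilde\ell_0)$ and $O$. The nine numbers $z_i,w_i,\rho_i$ are birational coordinates on the space of mechanisms, and the equations become
\begin{equation}\label{eq:mech}
x_iy_i=\rho_i,\qquad \sum x_i=\sum y_i=1,\qquad z=\sum z_ix_i,\qquad w=\sum w_iy_i .
\end{equation}

Let $\mydef{R_{ij}}$ be the space of polynomials of degree at most $i$ in $z$ and at most $j$ in $w$. We will see that the coupler curve of a generic mechanism has a squarefree equation in $R_{33}$. As in \cite{Bry}, the \mydef{space of coupler curves} $\cC\subset\PP(R_{33})=\PP^{15}$ is the closure of the set of these equations.

\subsection{Reduction to a degree}

\begin{lemma}\label{lem:degree}
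Let $X\subset\PP(R_{33})$ be an irreducible variety of dimension nine whose generic member is squarefree, and let $X^\circ\subset X$ be dense and open. Exactly $\deg X$ members of $X$ vanish at nine generic points, and they all lie in $X^\circ$.
\end{lemma}

\begin{proof}
Shrink $X^\circ$ so that it is smooth and its members are squarefree. Let $J\subset X\times(\CC^2)^9$ be the scheme defined by $F(\mathbf p_1)=\dots=F(\mathbf p_9)=0$. Let $J^\circ$ be the open part where $F\in X^\circ$ and every $\mathbf p_i$ is a smooth point of $F=0$. Then $J^\circ$ is smooth of dimension $18$, and $\dim(J\setminus J^\circ)\le17$. So the generic fibre of $J\to(\CC^2)^9$ lies in $J^\circ$, and by generic smoothness it is finite and reduced. This fibre is the intersection of $X$ with nine hyperplanes, so B\'ezout's theorem gives the count.
\end{proof}

Similarly, a family of curves of dimension at most eight has no member through nine generic points. Special mechanisms therefore do not affect the count.

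\subsection{Three formulas from intersection theory}\label{sec:tools}
Projective bundles parametrize lines, and $\pi$ denotes the projection to the base. On smooth varieties we use the following facts \cite[\S3.1, \S14.1, \S14.2, \S14.4]{Fulton}.
\begin{enumerate}
\item[(T1)] Each component of the zero scheme of a section of a rank $r$ bundle $E$ has codimension at most $r$. If all have codimension $r$, the cycle of the zero scheme represents $c_r(E)$.
\item[(T2)] On $\PP(E)$, the class $\pi_*\,c_1(\cO(1))^{r-1+i}$ is the degree $i$ part of $1/c(E)$.
\item[(T3)] (Thom--Porteous) Let $E,E'$ have rank three, and let $\mathcal S$ be the tautological subbundle on $\Gr(2,E)$. Then $\pi_*c_6(\mathcal S^*\otimes E')=c_2^2-c_1c_3$, where $c=c(E')/c(E)$.
\end{enumerate}

\section{From mechanisms to symmetric nets}\label{sec:nets}

\subsection{The eliminant of a net}
Introduce two auxiliary variables $x,y$, and put
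\[
\mydef{A}=R_{10}\oplus\CC x=\langle1,z,x\rangle,\qquad \mydef{B}=R_{01}\oplus\CC y=\langle1,w,y\rangle .
\]
We write elements of $A\otimes B$ as polynomials
\[
T=\epsilon xy+bx+ay+c,\qquad \epsilon\in\CC,\quad a\in R_{10},\quad b\in R_{01},\quad c\in R_{11}.
\]
Let $\mydef{\Pi}$ be the hyperplane $\epsilon=0$. A \mydef{net} is a three-dimensional subspace $\Lambda\subset A\otimes B$. A \mydef{pencil} is a two-dimensional subspace $K\subset\Pi$, and a \mydef{flag} is a pair $K\subset\Lambda$. A net not contained in $\Pi$ belongs to a unique flag.

Given a basis $T_i=b_ix+a_iy+c_i$ ($i=1,2$) of $K$, put
\[
\mydef{W}=a_1b_2-a_2b_1\in R_{11},\qquad \mydef{U}=a_2c_1-a_1c_2\in R_{21},\qquad \mydef{V}=b_1c_2-b_2c_1\in R_{12}.
\]
Where $W\ne0$, the equations $T_1=T_2=0$ say that $x=U/W$ and $y=V/W$. Substituting into a third basis vector $T$ of $\Lambda$ gives the \mydef{eliminant} of the flag, defined up to scale:
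\begin{equation}\label{eq:F}
F=\epsilon UV+W(bU+aV)+W^2c\ \in R_{33}.
\end{equation}

\subsection{Symmetric nets}
A linear map $\sigma:B\to A$ induces a map
\[
\mydef{\wedge_\sigma}:A\otimes B\to\Wedge A,\qquad a\otimes b\mapsto a\wedge\sigma(b).
\]
We say that $\sigma$ \mydef{symmetrizes} $\Lambda$ if $\wedge_\sigma\Lambda=0$. Let $\mydef{\sigma_0}$ send $(1,w,y)$ to $(1,x,z)$. It identifies $\Sym^2A$ with
\[
\mydef{S}=\ker\wedge_{\sigma_0}=\langle\,1,\ z+y,\ x+w,\ zy,\ xw,\ zw+xy\,\rangle .
\]
A net is \mydef{symmetric} if it lies in $S$.

\begin{lemma}\label{lem:generic}
A generic symmetric net $\Lambda$ has the following properties.
\begin{enumerate}
\item[(i)] The curve $W=0$ in $\PP^1\times\PP^1$ is irreducible. The forms $U$ and $V$ cut out on it the same three distinct points, all in $\CC^2$.
\item[(ii)] These are the only singular points of $F=0$ in $\CC^2$. In particular, $F$ is squarefree.
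\item[(iii)] The curve $F=0$ is the closure of the projection to $\CC^2_{z,w}$ of the zero set of $\Lambda$ in $\CC^4$.
\item[(iv)] Only the multiples of $\sigma_0$ symmetrize $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The pencil $\langle zy-x-w,\ wx-y-z\rangle\subset S$ has $W=zw-1$, $U=z^2+w$ and $V=w^2+z$. So generically $W$ is irreducible, and each of $U,V$ meets it in three distinct finite points. As $W$ is irreducible, neither $a_1,a_2$ nor $b_1,b_2$ have a common zero. The identities $b_iU+a_iV+c_iW=0$ then show that the two triples agree.

(ii) On $W=0$ we have $F=\epsilon UV$ with $\epsilon\neq0$. Thus $F$ vanishes there only at the three points, and it is singular at them because $F\in(U,V,W)^2$. Adding a constant to $T$ keeps the net symmetric and adds that constant to the function $F/W^2$ on $W\neq0$. A generic level set of this function is smooth.

(iii) At a zero of $\Lambda$ we have $U=Wx$ and $V=Wy$, so $F=W^2T=0$. Conversely, each zero of $F$ other than the three points has $W\ne0$ and lifts to a zero of $\Lambda$.

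(iv) By semicontinuity, one example suffices. Choose bases with $\sigma_0(y_i)=x_i$, and take the net $\langle x_iy_j+x_jy_i: i\ne j\rangle$. The equations $x_i\wedge\sigma y_j+x_j\wedge\sigma y_i=0$ put $\sigma y_j$ in $\langle x_i,x_j\rangle$ for both $i\neq j$. Hence $\sigma y_j=\lambda_jx_j$, and the same equations give $\lambda_i=\lambda_j$.
\end{proof}

\begin{lemma}\label{lem:mechnets}
The space $\cC$ is the closure of the set of eliminants of generic symmetric nets.
\end{lemma}

\begin{proof}
For a generic mechanism, add to \eqref{eq:mech} the definitions $x=\sum w_ix_i$ and $y=\sum z_iy_i$. Then the $x_i$ form a basis of $A$, the $y_i$ form a basis of $B$, and $\sigma_0(y_i)=x_i$. The configurations are the zeros of the symmetric net $\Lambda=\langle x_iy_i-\rho_i\rangle$. By Lemma~\ref{lem:generic}, it suffices to show that these nets are dense in $\Gr(3,S)$. Both spaces have dimension nine, so we show that $\Lambda$ comes from finitely many mechanisms.

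Put $x_0=x_1+x_2+x_3$, which is the element $1\in A$. In $\Sym^2A$ we have $\Lambda+\CC x_0^2=\langle x_0^2,x_1^2,x_2^2,x_3^2\rangle$. A square $(\lambda_1x_1+\lambda_2x_2+\lambda_3x_3)^2$ lies in this space only if $\lambda_1\lambda_2=\lambda_1\lambda_3=\lambda_2\lambda_3$, that is, only if it is a multiple of one of the four generators. So $\Lambda$ determines $x_1,x_2,x_3$ up to order and scale, and $\sum x_i=1$ fixes the scales. Once an order is chosen, the numbers $z_i,w_i,\rho_i$ are determined.
\end{proof}

\section{A compact space of nets}\label{sec:compact}

Let $\mydef{G}\subset\GL(A)\times\GL(B)$ be the group of substitutions
\[
x\mapsto\lambda x+l,\qquad y\mapsto\mu y+m,\qquad \lambda,\mu\in\CC^\times,\quad l\in R_{10},\quad m\in R_{01}.
\]
Such a substitution changes the minors and the eliminant by
\begin{equation}\label{eq:transform}
(W,U,V,F)\mapsto\bigl(\lambda\mu W,\ \mu(U-lW),\ \lambda(V-mW),\ \lambda^2\mu^2F\bigr).
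\end{equation}
The constructions of this section are also equivariant for $\GL(R_{10})\times\GL(R_{01})$, acting on $R_{ij}=\Sym^iR_{10}\otimes\Sym^jR_{01}$. We may therefore make local computations on the \mydef{standard chart}, where $W$ has a nonzero $zw$ term.

\subsection{Stable pencils}
Call a pencil \mydef{stable} if $W\neq0$, $U\notin WR_{10}$ and $V\notin WR_{01}$. Let
\[
\mydef{Z}=\PP(R_{21}/WR_{10})\longrightarrow\PP(R_{11})=\PP^3
\]
be the $\PP^3$-bundle of pairs $([W],[U\bmod WR_{10}])$. Let $\mydef{\Sigma}\subset Z$ be the locus where $W=lm$ and $U\in lR_{11}$ for some $l\in R_{10}$ and $m\in R_{01}$. It is a $\PP^1$-bundle over the quadric $\PP(R_{10})\times\PP(R_{01})$. Let $\mydef{Y}$ be the blow-up of $Z$ along $\Sigma$, with exceptional divisor $\iota:\mydef{D}\hookrightarrow Y$.

\begin{proposition}\label{prop:Y}
The map from stable pencils to $Z$ lifts to $Y$, and makes the stable pencils a principal $G$-bundle over $Y$.
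\end{proposition}

\begin{proof}
Lifts to a blow-up are unique, so we may work on the standard chart. Scale $W$ and translate the point $(z,w)$ so that $W=zw-r$. The translation splits off a factor $\CC^2$ from both spaces. The pencil now has a unique basis of the form $zy-fx+c_1$, $wx-ey+c_2$, with $e,f\in\CC$.

A substitution with $\lambda=\mu=1$ adds $zm-fl$ to $c_1$ and $wl-em$ to $c_2$. Exactly one such substitution makes $c_1\in R_{01}$ and $c_2\in R_{10}$: the $zw$ terms determine the leading coefficients of $l$ and $m$, and the terms $z$ of $c_1$ and $w$ of $c_2$ then determine their constant terms. We reach the \mydef{normal form}
\begin{equation}\label{eq:normal}
\begin{gathered}
K=\langle\, zy-fx-\beta,\ \ wx-ey-\alpha\,\rangle,\qquad \alpha\in R_{10},\quad\beta\in R_{01},\\
W=zw-ef,\qquad U=z\alpha+e\beta,\qquad V=w\beta+f\alpha .
\end{gathered}
\end{equation}
Both $U$ and $V$ lie in $\langle1,z,z^2,w,w^2\rangle$, which contains no nonzero multiple of $W$. So stability means $U\ne0$ and $V\neq0$, or equivalently
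\[
(\alpha,e\beta)\neq0\qquad\text{and}\qquad(f,\beta)\ne0 .
\]
The remaining torus acts by $(e,f,\alpha,\beta)\mapsto(\mu e/\lambda,\ \lambda f/\mu,\ \alpha/\lambda,\ \beta/\mu)$. Put $r=ef$ and $\delta=e\beta$. The quotient of $\{(e,f,\beta):(f,\beta)\neq0\}$ by $\mu$ is the blow-up of $\CC^3_{r,\delta}$ at the origin, with exceptional divisor $e=0$. The factor $\lambda$ then rescales the nonzero vector $(\alpha,\delta)$. Both quotients are principal bundles, and the result is the blow-up of $\CC_r\times\PP^3_{[\alpha:\delta]}$ along $r=\delta=0$. This is the blow-up of $Z$ along $\Sigma$, because $[\alpha:\delta]$ are the coordinates of $U=z\alpha+\delta$.
\end{proof}

\subsection{Tautological bundles}
The spaces $A,B,K$ descend to vector bundles $\mydef{\cA},\mydef{\cB},\mydef{\cK}$ on $Y$. The subbundles $R_{10}\subset\cA$ and $R_{01}\subset\cB$ are trivial, with quotients $\det\cA$ and $\det\cB$. Thus $\cA$ and $\cB$ have Chern roots $(0,0,\mydef{\xi})$ and $(0,0,\mydef{\eta})$. Since $W\ne0$, the bundle $\cK$ is a subbundle of
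\[
\Pi/R_{11}=(R_{01}\otimes\det\cA)\oplus(R_{10}\otimes\det\cB).
\]
Call the quotient $\mydef{\cQ}$. The bundle $(\cA\otimes\cB)/\cK$ is filtered with quotients $R_{11}$, $\cQ$ and $\det\cA\otimes\det\cB$.

Let $\mydef{\omega}$ and $\mydef{u}$ be the classes of $\cO(1)$ on $\PP^3$ and on $Z$. Let $\mydef{p}$ and $\mydef{q}$ be the classes on $\Sigma$ and $D$ pulled back from points of $\PP(R_{10})$ and $\PP(R_{01})$. Put $\mydef{d}=[D]$, $\mydef{v}=\omega+u-d$, $\mydef{k}=c_1(\cK^*)$ and $\mydef{\kappa}=c_2(\cK^*)$.

\begin{lemma}\label{lem:chern}
We have $\xi=\omega-u$, $\eta=\omega-v$, $k=u+v-\omega$, and
\[
c(\cK^*\otimes\det\cB)=1+d+\iota_*p,\qquad c(\cQ\otimes\det\cA^*)=1+d+\iota_*q .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:transform}, the minors $W$ and $U$ give $\omega=k+\xi+\eta$ and $u=k+\eta$. The map $\cK\to R_{10}\otimes\det\cB$ taking the coefficient of $y$ has determinant $\pm e$ in normal form, so $d=k+2\eta$. These three equations give all the first Chern classes.

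For the second Chern classes we apply (T1). Undo the translation in \eqref{eq:normal}, so that $z,w$ are replaced by $z-z_0,w-w_0$. On $D$ we then have $l=z-z_0$ and $m=w-w_0$. A fixed nonzero $\phi\in R_{10}^*$ gives a section of $\cK^*\otimes\det\cB$ with components $(\phi(z-z_0),-e\phi(1))$. It vanishes transversally along $D\cap\{\phi(l)=0\}$, which has class $\iota_*p$. A fixed nonzero $m_0\in R_{01}$ gives the section $m_0x$ of $\cQ\otimes\det\cA^*$. In $\cQ$, which has local basis $x,y$, we have $(w-w_0)x=ey$. So this section vanishes transversally along $D\cap\{[m]=[m_0]\}$, which has class $\iota_*q$.
\end{proof}

\subsection{The base locus}
Define
\[
\mydef{\cE}=\bigl((\cA\otimes\cB)/\cK\bigr)(-2\omega),\qquad \mydef{M}=\PP(\cE),\qquad \mydef{h}=c_1(\cO_M(1)).
\]
The smooth projective variety $M$ has dimension $12$ and parametrizes $G$-orbits of flags with stable pencil. It carries a bundle of nets $\mydef{\cL}\supset\cK$, with $c_1(\cL/\cK)=2\omega-h$. By \eqref{eq:transform}, $T\mapsto F$ is a bundle map $\cE\to R_{33}\otimes\cO_Y$. Thus the sixteen coefficients of $F$ are sections of $\cO_M(1)$.

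\begin{lemma}\label{lem:base}
Suppose that a flag $K\subset\Lambda$ with $K$ stable has $F=0$. Then $W$ is reducible, and no nonzero map $\sigma:B\to A$ symmetrizes $\Lambda$.
\end{lemma}

\begin{proof}
Put $K$ in the form \eqref{eq:normal}. Modulo $K$, we may assume that the coefficients $a,b$ of $T$ are constants.

Suppose first that $\epsilon=0$. Then $bU+aV=-cW$, so both sides vanish. Since $T\neq0$, the nonzero polynomials $U$ and $V$ are proportional. Comparing the terms $z^2,z,w^2,w$ gives $\alpha=\beta=0$, contrary to stability.

So we may take $\epsilon=1$, and $W$ divides $UV$. It divides neither factor, so it is reducible: $ef=0$ and $W=zw$. Setting $z=0$ in $UV$ gives $ew\beta^2=0$, so $e\beta=0$. Likewise $f\alpha=0$. Stability now forces $\alpha,\beta\ne0$ and $e=f=0$. Therefore
\[
0=F/W=\alpha\beta+bz\alpha+aw\beta+zwc .
\]
Setting $w=0$ gives $\beta(0)=b=0$, and setting $z=0$ gives $\alpha(0)=a=0$. After rescaling $x$ and $y$, we have $\alpha=z$, $\beta=w$, $c=-1$, and
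\[
\Lambda=\langle\, zy-w,\ wx-z,\ xy-1\,\rangle .
\]
Identify $B$ with $A$ by $(1,w,y)\mapsto(x,z,1)$. Then $\Lambda$ is the space of skew-symmetric tensors. A map $\sigma$ symmetrizes it exactly when $\sigma$ acts by zero as a derivation of $\Wedge A$. Under $\Wedge A\cong A^*$ this action is $\operatorname{tr}(\sigma)-\sigma^{T}$, which vanishes only for $\sigma=0$.
\end{proof}

\section{Imposing symmetry}\label{sec:symmetry}

\subsection{The incidence scheme}
The seven-dimensional space
\[
\mydef{\HH}=\{\sigma\in\Hom(B,A):\sigma(1)\in\CC\cdot1\}
\]
is $G$-invariant, so it descends to a bundle $\cH$ on $M$. Let $\mydef{I}\subset\PP(\cH)$ be the scheme on which $\sigma$ symmetrizes $\Lambda$. It is the zero scheme of a section of the rank nine bundle $\cL^*\otimes\Wedge\cA\otimes\cO(1)$ on a smooth variety of dimension $18$. By Lemma~\ref{lem:base}, the eliminant is a \emph{morphism} $I\to\PP^{15}$, and it pulls the hyperplane class back to $h$.

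A map of rank one has the form $\sigma=a_0\otimes\varphi$ with $a_0\in A$ and $\varphi\in B^*$. It lies in $\HH$ when $\varphi(1)=0$ or $a_0\in\CC\cdot1$. Let
\[
\mydef{I'}\subset\PP(\cA)\times_M\PP\bigl((\cB/\CC1)^*\bigr)
\]
be the scheme on which a map $a_0\otimes\varphi$ with $\varphi(1)=0$ symmetrizes $\Lambda$. It is defined by the vanishing of $\mathrm{id}\otimes\varphi:\Lambda\to A/\CC a_0$. This is a section of a rank six bundle on a smooth variety of dimension $15$.

\begin{proposition}\label{prop:components}
Both $I$ and $I'$ have pure dimension nine, and their cycles have the form
\[
[I]=[I_0]+[I_1]+n[I_2],\qquad [I']=[I_1]+n'[I_2].
\]
Here $I_0$ maps birationally onto $\cC$, and $\int_{I_2}h^9=0$.
\end{proposition}

\begin{proof}
\emph{Dimensions.} Choose bases of the flags. This replaces $\PP(\cH)$ by a principal bundle over it, which is an open set of tuples
\[
(T_1,T_2,T_3,[\sigma])\in\Pi\times\Pi\times(A\otimes B)\times\PP(\HH).
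\]
For fixed $\sigma$, the equations $\wedge_\sigma T_i=0$ are linear. The map $\wedge_\sigma$ has image $A\wedge\sigma(B)$, so its rank is three if $\operatorname{rank}\sigma\ge2$ and two if $\operatorname{rank}\sigma=1$. Restriction to $\Pi$ lowers this rank by one if $\ker\wedge_\sigma\subset\Pi$, and otherwise preserves it. In the first case we call $\sigma$ \emph{special}.

The kernel of $\wedge_\sigma$ contains $x\otimes\ker\sigma$ and all tensors $\sigma(b)\otimes b$. Hence a special $\sigma$ satisfies
\[
\sigma(B)\subset R_{10}\qquad\text{and}\qquad\ker\sigma\subset R_{01}.
\]
The first condition defines a $\PP^4\subset\PP(\HH)$, and the second fails at its generic point. In rank one the two conditions are also sufficient, since $\ker\wedge_\sigma=A\otimes\ker\varphi+a_0\otimes B$, and they define a $\PP^1$. We obtain the following table.
\[
\begin{array}{l|c|c|c}
\text{stratum of }\PP(\HH)&\text{codimension}&\text{rank of the equations}&\text{sum}\\ \hline
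\text{rank}\ge2,\ \text{not special}&0&3+3+3&9\\
\text{rank }1,\ \varphi(1)=0,\ \text{not special}&3&2+2+2&9\\
\text{rank }1,\ \text{special}&5&1+1+2&9\\
\text{rank}\ge2,\ \text{special}&\ge3&2+2+3&\ge10\\
\text{rank }1,\ \varphi(1)\ne0&4&2+2+2&10
\end{array}
\]
Over each stratum, the solutions form an open subset of a vector bundle, and the last column is their codimension. The first three strata are irreducible. Let $I_0,I_1,I_2$ be the closures of the parts of $I$ over them, with class zero if empty. By (T1), $I$ has no other components. The scheme $I'$ consists of the parts over the second and third strata.

\emph{Multiplicities.} Over the first stratum, the nine equations of $I$ are independent already for fixed $\sigma$. The same holds for the six equations of $I'$ over the second stratum. It remains to show that the nine equations of $I$ have independent differentials at a generic point of $I_1$.

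At such a point, varying the $T_i$ gives all of $(a_0\wedge A)^3\subset(\Wedge A)^3$. Put $\bar A=A/\CC a_0$, so that the quotient is $(\Wedge\bar A)^3$. The images $\bar T_i$ of the $T_i$ lie in the four-dimensional space $\bar A\otimes\ker\varphi$. They are generic vectors there, because $a_0\otimes y\notin\Pi$ maps to zero, so that even $\Pi\cap\ker\wedge_\sigma$ surjects onto this space. A variation of $\sigma$ contributes $(\wedge_{\bar\sigma}\bar T_i)_i$, where $\bar\sigma\in\Hom(\ker\varphi,\bar A)$ is the induced map. These $\bar\sigma$ fill the hyperplane $\bar\sigma(1)\in\CC\cdot1$. The pairing $(\bar\sigma,\bar T)\mapsto\wedge_{\bar\sigma}\bar T$ is perfect, so three generic vectors $\bar T_i$ give independent functionals on this hyperplane. The differential is therefore surjective.

\emph{The component $I_0$.} Scale a generic $\sigma\in\HH$ so that $\sigma(1)=1$. Exactly one element of $G$ carries it to $\sigma_0$, namely the one making $\sigma(w)$ and $\sigma^{-1}(z)$ the new $x$ and $y$. Generic symmetric nets have stable pencils by Lemma~\ref{lem:generic}(i). Hence $I_0$ is birational to $\Gr(3,S)$, and its image is $\cC$ by Lemma~\ref{lem:mechnets}.

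A generic point of $I_0$ can be recovered from $F$. By Lemma~\ref{lem:generic}(i) and (ii), the three singular points of $F$ determine $[W]$ and $[U\bmod WR_{10}]$, and so they determine a point of $Y\setminus D$. Over that point $T\mapsto F$ is injective by Lemma~\ref{lem:base}, so $F$ determines the point of $M$. Lemma~\ref{lem:generic}(iv) then determines $[\sigma]$.

\emph{The component $I_2$.} Here $a_0\in R_{10}$ and $\Lambda\subset A\otimes R_{01}+a_0\otimes B$. Thus $\epsilon=0$, and every coefficient of $y$ is a multiple of $a_0$. It follows that $a_0$ divides $W$ and $U$, and \eqref{eq:F} gives $F\in a_0^2R_{13}$. The image of $I_2$ in $\PP^{15}$ has dimension at most $1+7=8$, so $\int_{I_2}h^9=0$.
\end{proof}

\subsection{The degree as an integral}

\begin{proposition}\label{prop:integral}
The variety $\cC$ is irreducible of dimension nine, and $\deg\cC=\int_Y\theta/c(\cE)$, where
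\begin{equation}\label{eq:theta}
\begin{aligned}
\mydef{\theta}=1&+\bigl(9\kappa-\xi\eta-2k^2-2k\omega-2\omega^2\bigr)\\
&+\bigl(k^3+2k^2\omega+2k\omega^2-3\kappa(k+4\omega)+\xi\eta(2\omega-k)\bigr).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Let $P$ and $P'$ be the pushforwards of $[I]$ and $[I']$ to $M$. Proposition~\ref{prop:components} gives the first assertion, and it shows that
\[
\deg\cC=\int_{I_0}h^9=\int_Mh^9(P-P').
\]
Write $\gamma_i=c_i(\cL^*)$. The twist of $\cL^*$ by a line bundle of class $t$ has total Chern class $g(t)=1+g_1+g_2+g_3$, where
\[
g_1=\gamma_1+3t,\qquad g_2=\gamma_2+2\gamma_1t+3t^2,\qquad g_3=\gamma_3+\gamma_2t+\gamma_1t^2+t^3 .
\]

The Chern roots of $\Wedge\cA$ are $0,\xi,\xi$, and those of $\cH$ are $0,0,0,\xi,-\eta,-\eta,\xi-\eta$. By (T1) and (T2), $P$ is the degree three part of $g(0)g(\xi)^2/c(\cH)$. Up to degree three,
\begin{align*}
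g(0)g(\xi)^2&=1+(3\gamma_1+6\xi)+(3\gamma_1^2+3\gamma_2+16\gamma_1\xi+15\xi^2)\\
&\qquad+\bigl(\gamma_1^3+6\gamma_1\gamma_2+3\gamma_3+14(\gamma_1^2+\gamma_2)\xi+35\gamma_1\xi^2+20\xi^3\bigr),\\
1/c(\cH)&=1+(3\eta-2\xi)+(3\xi^2-7\xi\eta+6\eta^2)+(10\eta^3-16\xi\eta^2+12\xi^2\eta-4\xi^3).
\end{align*}
Therefore
\begin{align*}
P={}&\gamma_1^3+6\gamma_1\gamma_2+3\gamma_3+(\gamma_1^2+\gamma_2)(8\xi+9\eta)+\gamma_1(12\xi^2+27\xi\eta+18\eta^2)\\
&+4\xi^3+15\xi^2\eta+20\xi\eta^2+10\eta^3 .
\end{align*}

For $P'$, let $t$ be the class of $\cO(1)$ on $\PP((\cB/\CC1)^*)$, and identify $\PP(\cA)$ with $\Gr(2,\cA^*)$. Apply (T3) with $E=\cA^*$ and $E'=\cL^*(t)$, so that $c=g(t)/(1-\xi)$. The pushforward of $[I']$ along $\PP(\cA)$ is
\[
c_2^2-c_1c_3=g_2^2-g_1g_3+\xi(g_1g_2-g_3)+\xi^2g_2 .
\]
By (T2), pushing on to $M$ sends $1$ to $0$ and $t^{i+1}$ to $\eta^i$. This gives
\[
P'=3\gamma_1\gamma_2-3\gamma_3+(\gamma_1^2+\gamma_2)(2\xi+3\eta)+\gamma_1(2\xi^2+8\xi\eta+8\eta^2)+3\xi^2\eta+8\xi\eta^2+6\eta^3 .
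\]
With $s=\xi+\eta$, the difference is
\[
P-P'=\gamma_1^3+3\gamma_1\gamma_2+6\gamma_3+6s(\gamma_1^2+\gamma_2)+\gamma_1(10s^2-\xi\eta)+4s^3 .
\]
It is symmetric in $\xi$ and $\eta$, as the symmetry $z\leftrightarrow w$ of the problem suggests.

Now substitute $s=\omega-k$ and $c(\cL^*)=(1+h-2\omega)(1+k+\kappa)$. The result is $h^3$, plus $h$ times the first bracket of \eqref{eq:theta}, plus the second bracket. Finally, (T2) pushes $h^{6+i}$ forward to the degree $i$ part of $1/c(\cE)$.
\end{proof}

\section{Details of the evaluation}\label{sec:details}

\subsection{Integration on the blow-up}
By Lemma~\ref{lem:chern}, our integrand is a polynomial in the five classes $\omega,u,d,\iota_*p,\iota_*q$. Given such a polynomial $\psi$, define $\mydef{\psi^\flat}\in\mathbb Z[\omega,u]$ by setting the last three equal to zero. Define $\mydef{\psi^\sharp}\in\mathbb Z[p,q,u,v]/(p^2,q^2)$ by the substitutions
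\[
\omega=p+q,\qquad d=\omega+u-v,\qquad \iota_*p=dp,\qquad \iota_*q=dq .
\]
Both operations are ring homomorphisms on polynomials in five formal symbols.

\begin{lemma}\label{lem:weights}
The integral $\int_Y\psi$ is the sum of the coefficients of $\psi^\flat$ and $\psi^\sharp$, taken with the following weights. All other monomials have weight zero.
\[
\begin{array}{c|ccc}
\psi^\flat&\omega^3u^3&\omega^2u^4&\omega u^5\\ \hline
\textup{weight}&1&-2&1
\end{array}
\]
\[
\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|cccc|ccc|ccc|cc}
\psi^\sharp&u^3v^3&u^2v^4&uv^5&v^6&pu^2v^3&puv^4&pv^5&qu^2v^3&quv^4&qv^5&pquv^3&pqv^4\\ \hline
\textup{weight}&6&4&6&4&2&2&2&-2&-2&-2&-1&-2
\end{array}
\]
\end{lemma}

\begin{proof}
We may take $\psi$ to be a monomial of degree six. If it involves only $\omega$ and $u$, then $\psi^\sharp$ does not involve $v$, and $\int_Y\psi=\int_Z\psi^\flat$. The first table follows from (T2), since $1/c(R_{21}/WR_{10})=(1-\omega)^2$.

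Otherwise $\psi^\flat=0$, and the projection and self-intersection formulas give $\int_Y\psi=\int_D\psi^\sharp/d$. The quadric of reducible $W$ has class $2\omega$. Over it, $\Sigma$ is the projectivization of the subbundle $lR_{11}/lmR_{10}$. This subbundle has Chern roots $q-p,\,q-p$, and its quotient $R_{21}/lR_{11}$ has Chern roots $2p,\,2p$. Thus $(u+q-p)^2=0$ on $\Sigma$, and
\begin{equation}\label{eq:Sigma}
\int_\Sigma pqu=1,\qquad\int_\Sigma pu^2=-2,\qquad\int_\Sigma qu^2=2,\qquad\int_\Sigma u^3=-6 .
\end{equation}
The normal bundle $N$ of $\Sigma$ has Chern roots $2\omega,\ u+2p,\ u+2p$.

On $D=\PP(N)$, the class of $\cO(1)$ is $\zeta=-d=v-u-\omega$. By (T2), the pushforward of $\psi^\sharp/d$ to $\Sigma$ is the coefficient of $\zeta^{-1}$, or equally of $v^{-1}$, in the expansion at infinity of
\[
\frac{-\psi^\sharp}{\zeta(\zeta+2\omega)(\zeta+u+2p)^2}
=\frac{-\psi^\sharp}{\bigl((v-u)^2-2pq\bigr)(v+p-q)^2}
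=-\psi^\sharp\sum_{i\geq0}\nu_iv^{-4-i}.
\]
Here
\[
\nu_0=1,\quad \nu_1=2u+2(q-p),\quad \nu_2=3u^2+4u(q-p)-4pq,\quad \nu_3=4u^3+6u^2(q-p)-4pqu .
\]
So if $\chi$ is a monomial in $p,q,u$, then $\chi v^{3+i}$ has weight $-\int_\Sigma\chi\nu_i$, and lower powers of $v$ have weight zero. The second table now follows from \eqref{eq:Sigma}.
\end{proof}

In what follows, recall from the filtration of $(\cA\otimes\cB)/\cK$ that
\[
c(\cE)=(1-2\omega)^4(1-u-v)\,c\bigl(\cQ(-2\omega)\bigr).
\]

\subsection{The contribution of the projective bundle}

\begin{lemma}\label{lem:flat}
The weighted sum of the coefficients of $(\theta/c(\cE))^\flat$ is $2568$.
\end{lemma}

\begin{proof}
Under $\flat$, Lemma~\ref{lem:chern} gives $v=u+\omega$. The roots of $\cK^*$ become $u,u$, and both roots of $\cQ$ become $\omega-u$. So $k=2u$, $\kappa=u^2$ and $\xi\eta=u^2-u\omega$, and
\[
\theta^\flat=1-3\omega u-2\omega^2+2\omega^2u,\qquad c(\cE)^\flat=(1-2\omega)^4(1-\omega-u)^2(1-\omega-2u).
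\]
The coefficient of $u^j$ in $1/c(\cE)^\flat$ is $(2^{j+2}-j-3)(1-2\omega)^{-4}(1-\omega)^{-3-j}$. The terms we need are
\[
11u^2(1+13\omega+95\omega^2)+26u^3(1+14\omega+109\omega^2+624\omega^3)+57u^4(1+15\omega+124\omega^2)+120u^5(1+16\omega).
\]
Multiplying by $\theta^\flat$ gives the coefficients
\begin{align*}
\omega^3u^3:&\quad16224-3135-728+286=12647,\\
\omega^2u^4:&\quad7068-1092-114+52=5914,\\
\omega u^5:&\quad1920-171=1749.
\end{align*}
Their weighted sum is $12647-2\cdot5914+1749=2568$.
\end{proof}

\subsection{The contribution of the blow-up}

\begin{lemma}\label{lem:sharp}
The weighted sum of the coefficients of $(\theta/c(\cE))^\sharp$ is $-1126$.
\end{lemma}

\begin{proof}
Under $\sharp$, the two total Chern classes in Lemma~\ref{lem:chern} factor as $(1+p)(1+d-p)$ and $(1+q)(1+d-q)$. So the roots of $\cK^*$ become $u-p$ and $v-q$, and the roots of $\cQ(-2\omega)$ become $-u-p$ and $-v-q$. Substituting in \eqref{eq:theta}, we find
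\begin{align*}
\theta^\sharp&=\theta_0(u,v)+3p\,\theta_1(u,v)+3q\,\theta_1(v,u)+3pq,\\
c(\cE)^\sharp&=(1-2p-2q)^4(1-u-v)(1-u-p)(1-v-q),
\end{align*}
where $\theta_0=1+(u+v-2)(u-v)^2$ and $\theta_1=u-2v-uv+v^2$. Put
\[
\bar u=\frac1{1-u},\qquad \bar v=\frac1{1-v},\qquad
L=\frac{\bar u\bar v}{1-u-v}=\sum_{i,j\ge0}\left[\binom{i+j+2}{i+1}-1\right]u^iv^j ,
\]
and let $\Phi=\theta_0L$, $\Psi=\theta_1(u,v)L$ and $\Psi'=\theta_1(v,u)L$. Then
\[
\bigl(\theta/c(\cE)\bigr)^\sharp=(1+8p+8q+80pq)(1+p\bar u)(1+q\bar v)\bigl(\Phi+3p\Psi+3q\Psi'+3pqL\bigr).
\]
The arrays below give the coefficient of $u^iv^j$ in row $i$ and column $j$, counted from zero.
\[
L:\ \begin{array}{rrrrrrr}
1&2&3&4&5&6&7\\
2&5&9&14&20&27&\\
3&9&19&34&55&&\\
4&14&34&69&&&
\end{array}
\qquad\quad
\Phi:\ \begin{array}{rrrrrrr}
1&2&1&1&1&1&1\\
2&9&12&16&20&24&\\
1&12&23&39&59&&\\
1&16&39&79&&&
\end{array}
\]
\[
\Psi:\ \begin{array}{rrrrrr}
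0&-2&-3&-4&-5&-6\\
1&-3&-7&-12&-18&\\
2&-3&-11&-24&&
\end{array}
\qquad
\Psi':\ \begin{array}{rrrrrr}
0&1&2&3&4&5\\
-2&-3&-3&-2&0&\\
-3&-7&-11&-14&&
\end{array}
\]
Multiplication by $\bar u$ takes partial sums down columns, and multiplication by $\bar v$ takes partial sums along rows. We can now read off the twelve coefficients required by Lemma~\ref{lem:weights}.
\begin{itemize}
\item The part free of $p$ and $q$ is $\Phi$. Its coefficients at $u^3v^3,\ u^2v^4,\ uv^5,\ v^6$ are $79,\ 59,\ 24,\ 1$.
\item The coefficient of $p$ is $(8+\bar u)\Phi+3\Psi$. At $u^2v^3,\ uv^4,\ v^5$ it gives $296,\ 127,\ -9$, with sum $414$.
\item The coefficient of $q$ is $(8+\bar v)\Phi+3\Psi'$. At $u^2v^3,\ uv^4,\ v^5$ it gives $345,\ 219,\ 30$, with sum $594$.
\item The coefficient of $pq$ is
\[
(80+8\bar u+8\bar v+\bar u\bar v)\Phi+3(8+\bar v)\Psi+3(8+\bar u)\Psi'+3L .
\]
At $uv^3$ it gives $1772-351-45+42=1418$, and at $v^4$ it gives $142-162+108+15=103$.
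\end{itemize}
The weighted sum is
\[
(6\cdot79+4\cdot59+6\cdot24+4)+2\cdot414-2\cdot594-(1418+2\cdot103)=-1126 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
By Proposition~\ref{prop:integral} and Lemmas~\ref{lem:weights}--\ref{lem:sharp}, the variety $\cC$ is irreducible of dimension nine and has degree
\[
2568-1126=1442 .
\]
By Lemmas~\ref{lem:generic} and~\ref{lem:mechnets}, it has a dense open subset $\cC^\circ$ consisting of squarefree equations of coupler curves of mechanisms. Lemma~\ref{lem:degree} shows that exactly $1442$ members of $\cC$ vanish at nine generic points, and that they all lie in $\cC^\circ$. Non-proportional squarefree polynomials define different curves, so there are exactly $1442$ coupler curves through the nine points.
\end{proof}

\end{document}
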